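# A proof of the Marmi–Moussa–Yoccoz conjecture for all rotation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(x)$ be the conformal radius of the Siegel disk of $e^{2\pi ix}z+z^2$, and let $B$ be the Brjuno function. We prove that $\log r+B$ extends to a $1/2$-Hölder function on $\mathbb R$. This was previously known only on the Cantor set of numbers of high type. The same result holds, with one absolute constant, for unicritical polynomials of every degree and for the exponential family. The main new tool is a lower bound $1+c/n^2$ for the multiplier of a fixed point of a map with $n$ postsingular points.

## 1. Introduction

For irrational $x$ put $\alpha_0=\{x\}$, $\alpha_{k+1}=\{1/\alpha_k\}$, $\beta_{-1}=1$, $\beta_k=\alpha_0\cdots\alpha_k$, and
$$B(x)=\sum_{k\ge0}\beta_{k-1}\log\frac1{\alpha_k}.$$
We call $x$ a Brjuno number if $B(x)<\infty$. Let $r(x)$ be the conformal radius at $0$ of the Siegel disk of $e^{2\pi ix}z+z^2$, with $r(x)=0$ if there is none. On Brjuno numbers put $\Upsilon=\log r+B$. Marmi, Moussa and Yoccoz [MMY] conjectured that $\Upsilon$ is $1/2$-Hölder.

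### Previous results

- Yoccoz [Y] proved that $r(x)>0$ exactly at Brjuno numbers, and that $\Upsilon$ is bounded below.
- Buff and Chéritat proved that $\Upsilon$ is bounded above [BC1] and extends continuously to $\mathbb R$ [BC2]. They extended the upper bound to $z^d+c$ [BC3], and showed that no Hölder exponent above $1/2$ is possible (see [Ch]).
- Cheraghi and Chéritat [CC] proved that $\Upsilon$ is $1/2$-Hölder on the set of numbers whose nearest-integer partial quotients all exceed a large constant. This set is nowhere dense and has measure zero.

To my knowledge [CC] is the best result on the conjecture, and no Hölder estimate on an interval was known for any exponent. The recent theory of neutral renormalization gives a priori bounds and rigidity for all rotation numbers [DL, DLL], and recovers the boundedness of $\Upsilon$ [L]. We do not use these results.

### New results

Write $\mathbf e(Z)=e^{2\pi iZ}$. For $\tau\in\mathbb C$ and $d\in\{2,3,\dots,\infty\}$ let
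$$P_\tau(z)=\mathbf e(\tau)\big((1+z/d)^d-1\big),$$
which for $d=\infty$ means $\mathbf e(\tau)(e^z-1)$. Let $r_d(x)$ be the conformal radius of the Siegel disk of $P_x$ at $0$, and put $\Upsilon_d=\log r_d+B$. A linear change of variable gives $\Upsilon_2=\Upsilon+\log4$.

**Theorem A.** *There is an absolute constant $C$ such that, for every $d$ and all Brjuno numbers $x,x'$,*
$$|\Upsilon_d(x)|\le C,\qquad |\Upsilon_d(x)-\Upsilon_d(x')|\le C|x-x'|^{1/2}.$$
*In particular, the Marmi–Moussa–Yoccoz conjecture is true.*

The nearest-integer Brjuno function used in [CC] differs from $B$ by a $1/2$-Hölder function [MMY, Theorem 4.6]. So Theorem A holds for that version too.

We also obtain an expansion of the continuous extension of $\Upsilon_d$ that is uniform over all rationals.

**Theorem B.** *If $x$ is irrational with convergents $p_k/q_k$, then for all $k\ge0$*
$$\Upsilon_d(x)=\Upsilon_d(p_k/q_k)+\frac{b\,\alpha_k\log\alpha_k+O(\alpha_k)}{q_k}.$$
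*Here $b$ depends only on $d$, on $p_k/q_k$, and on the side of $p_k/q_k$ on which $x$ lies. Both $|b|$ and the implied constant are bounded absolutely.*

The only singular value of $P_\tau$ is $v_\tau=-\mathbf e(\tau)$. Everything rests on the following inequality.

**Theorem C.** *Suppose that a set of $n$ points of $\mathbb C$ contains $0$ and $v_\tau$ and is forward invariant under $P_\tau$. Then $\operatorname{Im}\tau\le-1/(40000\,n^2)$.*

### Outline

By Theorem C, the first $4q$ points of the singular orbit move holomorphically up to distance $c/q^2$ below the real axis. Buff and Chéritat [BC1, BC2] use holomorphic motions in a related way, at the scale $q^{-3}$.

We use the motion to transport the linearization domain of the attracting parameter $p/q+i/q^2$. This gives an almost invariant disk that is nearly maximal. Up to $O(1/q)$, its logarithmic conformal radius is a harmonic function $\varrho_{p/q}$ of $\tau$ (§§3–4). In §5 we compare these functions for neighbouring fractions. In §6 we sum along the continued fraction and apply the gradient estimate for harmonic functions.

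### Classical tools

We use three standard properties of $P=P_\tau$ (see [M]).

- **(P1)** $P$ is a covering of degree at least $2$ over $\mathbb C\setminus\{v_\tau\}$, and $P'=0$ on $P^{-1}(v_\tau)$. This set is empty if $d=\infty$.
- **(P2)** $P$ has at most one attracting cycle in $\mathbb C$, because each one attracts $v_\tau$.
- **(P3)** If $\operatorname{Im}\tau>0$, there is a univalent $\phi:\mathbb D\to\mathbb C$ with $\phi(0)=0$, $P(\phi(w))=\phi(\mathbf e(\tau)w)$ and $\phi(\mathbf e(\tau))=v_\tau$. It is the inverse Koenigs map, extended by pulling back until $v_\tau$ is reached.

We also use Koebe's theorems and the following facts on quasiconformal (qc) maps (see [AIM]).

- A holomorphic motion of a subset of $\mathbb C$ over a half-plane extends to a motion of $\mathbb C$ [S]. The maps of a motion of $\mathbb C$ are $K$-qc, with $K$ depending only on the hyperbolic distance to the base point.
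- $K$-qc maps of $\mathbb C$ are uniformly quasisymmetric. $K$-qc maps change moduli by a factor at most $K$, and send bounded hyperbolic distances to bounded ones.
- A $K$-qc self-map of $\mathbb D$ that is the identity on the circle moves each point a hyperbolic distance at most $C(K)$ [T]. By lifting, the same holds for a $K$-qc self-map of a finitely punctured hyperbolic plane domain that is isotopic to the identity.

**Conventions.** Constants $C,c>0$, and those implied by $O(\cdot)$, $\asymp$ and "bounded", never depend on $d,p,q,\tau$. Constants in a conclusion may depend on those in the hypotheses. Fractions are reduced. We write $\mathbb H_s=\{\operatorname{Im}Z>s\}$ and $\mathbb H=\mathbb H_0$, and call $\operatorname{Im}Z$ the height of $Z$. The symbol $P^{-j}$, as a function, denotes the inverse branch fixing $0$.

## 2. Proof of Theorem C

The idea is that $P$ strictly lengthens geodesics joining the cusp at $0$ to itself. If the multiplier were too close to the unit circle, it would produce infinitely many short ones.

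Let $\Omega$ be the complement in $\mathbb C$ of the given set. Its hyperbolic area is $2\pi(n-1)$. By (P1), $P^{-1}(\Omega)$ is a proper subset of $\Omega$ and covers $\Omega$.

Let $\varphi:\mathbb H\to\Omega$ be a universal covering with deck group $\Gamma$. Normalize it so that $\infty$ corresponds to the puncture $0$ and its stabilizer $\Gamma_\infty$ is generated by $Z\mapsto Z+1$. Lifting the inverse branch at $0$ gives a holomorphic $\sigma:\mathbb H\to\mathbb H$ with
$$P\circ\varphi\circ\sigma=\varphi,\qquad \sigma(Z)=Z-\tau+\xi(Z),$$
where $\xi$ is $1$-periodic and vanishes at $i\infty$.

The map $\sigma$ is not onto. By the Schwarz lemma, $u(Z)=\operatorname{Im}(\sigma(Z)-Z)$ is therefore strictly positive. It is harmonic, with mean $b=-\operatorname{Im}\tau$ on each horizontal line, so $b>0$. By Carathéodory's inequality, the Fourier coefficients of $\xi$ have modulus at most $2b$. Hence
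$$|\xi(Z)|\le \frac{b}{\pi\operatorname{Im}Z}.\tag{2.1}$$

For $\gamma\in\Gamma\setminus\Gamma_\infty$ with lower left entry $c_\gamma$, put
$$h(\gamma)=1/|c_\gamma|,\qquad \zeta^\pm(\gamma)=\gamma^{\pm1}(\infty)+ih(\gamma).$$
Direct computation gives
$$\gamma\zeta^-(\gamma)=\zeta^+(\gamma),\qquad h(\gamma)^2=\max_{Z\in\mathbb H}\operatorname{Im}Z\cdot\operatorname{Im}\gamma Z.\tag{2.2}$$
Let $s=\sup h$. By Shimizu's lemma, $s\le1$. By (2.2), the cylinder $\mathbb H_s/\mathbb Z$ embeds in $\Omega$. Its area is $1/s$, so $s\ge1/(2\pi n)$. It suffices to prove $b\ge s^2/1000$.

The function $h$ is invariant under inversion and constant on double cosets of $\Gamma_\infty$. If $\gamma\infty\ne\gamma'\infty$, then
$$|\gamma\infty-\gamma'\infty|=\frac{h(\gamma)h(\gamma')}{h(\gamma^{-1}\gamma')}.$$
We deduce:

$(*)$ If $h(\gamma)\ne h(\gamma')$ and both are at least $s/2$, then $\zeta^+(\gamma)$ and $\zeta^+(\gamma')$ are at least $s/4$ apart in $\mathbb C/\mathbb Z$. The same holds for $\zeta^-$.

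Suppose that $b<s^2/1000$, and choose $\gamma_0$ with $h(\gamma_0)>5s/6$. We construct elements $\gamma_j$ for which $h_j=h(\gamma_j)$ is strictly decreasing and stays above $s/2$. This contradicts $(*)$.

Given $\gamma_j$, write $\zeta_j^\pm=\zeta^\pm(\gamma_j)$. By (2.1) and Rouché's theorem, there are points $\omega_j^\pm$ with
$$\sigma(\omega_j^\pm)=\zeta_j^\pm,\qquad|\omega_j^\pm-\zeta_j^\pm-\tau|<s/16.$$
The two values $\varphi(\omega_j^\pm)=P(\varphi(\zeta_j^\pm))$ coincide. So $\omega_j^+=\gamma_{j+1}\omega_j^-$ for some $\gamma_{j+1}\in\Gamma$.

Both $\sigma\gamma_{j+1}$ and $\gamma_j\sigma$ solve $P\circ\varphi\circ F=\varphi$. Both send $\omega_j^-$ to $\zeta_j^+$, where $P\circ\varphi$ is locally injective. Hence
$$\sigma\gamma_{j+1}=\gamma_j\sigma .$$
Since $\sigma$ commutes with $\Gamma_\infty$, this shows that $\gamma_{j+1}\notin\Gamma_\infty$. Since $\sigma$ strictly increases heights, it also shows, by (2.2), that $h_{j+1}<h_j$. Evaluating (2.2) at $\omega_j^-$ gives
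$$h_{j+1}\ge h_j-u(\omega_j^+)-u(\omega_j^-).$$

By $(*)$, the disks of radius $s/16$ about $\omega_0^+,\dots,\omega_j^+$ are disjoint in $\mathbb C/\mathbb Z$. They lie in the strip $0<\operatorname{Im}Z<2s$. The mean value property gives
$$\sum_{i\le j}u(\omega_i^+)\le\frac{256}{\pi s^2}\cdot2sb<\frac s6 .$$
The same holds for the points $\omega_i^-$. Thus $h_{j+1}>h_0-s/3>s/2$, and the construction continues forever. ∎

## 3. Almost invariant disks

Fix $p/q$ and write
$$\tau=p/q+t/q^2,\qquad|t|<2,\qquad P=P_\tau .$$

### Disks and charts

A *disk* is a simply connected domain $D\subsetneq\mathbb C$ containing $0$. A *chart* of $D$ is a map $X(Z)=\chi(\mathbf e(Z))$, $Z\in\mathbb H$, where $\chi:(\mathbb D,0)\to(D,0)$ is conformal. Put
$$\ell(D)=\log|\chi'(0)|,\qquad \delta_D(z)=\operatorname{dist}(z,\partial D),\qquad G_D(X(Z))=\operatorname{Im}Z.$$
Set $G_D(0)=\infty$, and $G_D=0$ outside $D$. Thus $2\pi G_D$ is the Green function. The disk $D[s]=\{G_D>s\}$ has $\ell(D[s])=\ell(D)-2\pi s$.

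For $Z=x+iy$ and $u\ge y$, Koebe's theorems give
$$\delta_D(X(Z))\ge\tfrac y2|X'(Z)|,\qquad |X'(x+iu)|\le(u/y)^3|X'(Z)|.\tag{3.1}$$
For bounded $y$ they also give $\delta_D(X(Z))\asymp y|X'(Z)|$.

Two disks are *close* if $|G_D-G_{D'}|=O(1/q)$ on $\mathbb C\setminus\{0\}$. This implies $\ell(D)-\ell(D')=O(1/q)$.

We use the following observation repeatedly.

**Changes of chart.** Let $\xi$ be holomorphic and $1$-periodic on $\mathbb H_s$, with $|\operatorname{Im}\xi|\le a$. Then $|\xi'(Z)|\le2a/(\operatorname{Im}Z-s)$. So $\mathrm{id}+\xi$ is $2$-bi-Lipschitz on $\mathbb H_{s+4a}$, and the image of this half-plane contains $\mathbb H_{s+5a}$. If $s,a=O(1/q)$, composing a chart with $(\mathrm{id}+\xi)^{\pm1}$ and a suitable vertical translation of size $O(1/q)$ gives a chart of a close disk. Conversely, charts of close disks differ by such a map.

**Definition.** A disk $D$ is *stable at level $q$* if, for some bounded $A$,
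$$|G_D(P^jz)-G_D(z)|\le A/q\qquad\text{for } z\in D[A/q]\setminus\{0\},\ 0\le j\le q.$$

Stability passes to close disks and to all the subdisks $D[s]$. It is preserved when the level changes by a bounded factor. In a chart of a stable disk, $P^j$ lifts on $\mathbb H_{A/q}$ to
$$F_j(Z)=Z+j\tau+\xi_j(Z),\qquad 0\le j\le q,$$
where $\xi_j$ is periodic, vanishes at $i\infty$, and has $\operatorname{Im}\xi_j=O(1/q)$. Inverting $F_q$ twice shows that $P^{-j}$ is defined on $D[C/q]$ for all $j\le2q$.

### A normal form

We use two operators on series $\sum_{m\ge1}f_m\mathbf e(mZ)$.

- The average $\mathrm{Av}$ over translations by multiples of $1/q$ keeps only the frequencies divisible by $q$.
- The de la Vallée Poussin operator $V_N$ multiplies $f_m$ by $1$ for $m\le N$, by $0$ for $m\ge2N$, and interpolates linearly. We put $V_0=0$.

For the supremum norm on any horizontal line, their norms are at most $1$ and $3$.

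**Lemma 3.1.** *Let $D$ be stable, and let $N=O(q)$ be a nonnegative integer with $N|t|\le q/4$. Then some disk close to $D$ has a chart $X$ with*
$$P(X(Z))=X(Z+\tau+\nu(Z))\quad\text{on }\mathbb H_{3/q}.$$
*Here $\nu=\sum_{m\ge1}\nu_m\mathbf e(mZ)$ satisfies $|\nu|\le q^{-2}$ on $\mathbb H$, and $\nu_m=0$ whenever $m\le N$ and $q\nmid m$.*

*If the chart of $D$ depends holomorphically on $\tau$, so do $X$ and $\nu$, and $\ell$ changes by a constant independent of $\tau$.*

*Proof. Step 1: averaging.* Let $H$ be large. In this step $C$ does not depend on $H$. On $\mathbb H_{H/(2q)}$ we have $|\xi_j'|\le C/H$. The map $\Xi=\mathrm{id}+\frac1q\sum_{j<q}\xi_j$ is bi-Lipschitz there, changes heights by $O(1/q)$, and satisfies
$$\Xi\circ F_1=\Xi+\tau+\xi_q/q.\tag{3.2}$$

Let $\mu$ be the maximum of $|\xi_q|$ on the line $\operatorname{Im}Z=H/q$, attained at $Z_0$. The points $Z_j=F_j(Z_0)$ have height $H/q+O(1/q)$. Since $F_q$ and $F_j$ commute,
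$$|\xi_q(Z_j)-\xi_q(Z_0)|=|\xi_j(Z_q-p)-\xi_j(Z_0)|\le\frac CH\Big(\mu+\frac1q\Big).$$
By (3.2) it follows that $\Xi(Z_j)=\Xi(Z_0)+jp/q+O(\mu+1/q)$. So, modulo $1$, every point of the line is within $O(\mu+1/q)$ of some $Z_j$. Therefore $|\xi_q-\xi_q(Z_0)|\le(C/H)(\mu+1/q)$ on the whole line.

But $\xi_q$ has mean zero on the line, so $\mu\le (C/H)(\mu+1/q)$. For large $H$, the maximum principle now gives
$$|\xi_q|\le \frac C{Hq}\quad\text{on }\overline{\mathbb H}_{H/q}.\tag{3.3}$$

Given $\varepsilon>0$, choose $H$ large and use a vertical translate of $\Xi$ as coordinate. We get a chart $X_1$ of a close disk, which extends to $\mathbb H_{-20/q}$ and is injective modulo $1$ there. In it, $P$ becomes $Z\mapsto Z+\tau+\eta(Z)$ with $|\eta|\le\varepsilon q^{-2}$ on $\mathbb H_{-10/q}$.

*Step 2: removing nonresonant terms.* Consider the Banach space of bounded periodic holomorphic functions on $\mathbb H$ that vanish at $i\infty$. On it define
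$$\Pi=V_N(1-\mathrm{Av}),\qquad \mathcal K\omega=\sum_{m\le2N,\ q\nmid m}\frac{(\Pi\omega)_m}{\mathbf e(m\tau)-1}\,\mathbf e(mZ).$$
For these $m$ we have $|mt|/q^2\le1/(2q)$. Hence $|\mathbf e(m\tau)-1|\ge c\operatorname{dist}(mp/q,\mathbb Z)$, and $\sum|\mathbf e(m\tau)-1|^{-2}\le Cq^2$.

As in Rüssmann [R], the Cauchy–Schwarz inequality and Parseval's identity give $\sum|(\mathcal K\omega)_m|\le Cq\|\omega\|$. Since $N=O(q)$,
$$|\mathcal K\omega|\le Cq\|\omega\|,\qquad|(\mathcal K\omega)'|\le Cq^2\|\omega\|\qquad\text{on }\mathbb H_{-5/q}.$$

Write $\xi=\mathcal K\omega$ and $\nu=\omega-\Pi\omega$, and consider the map
$$\omega\longmapsto\eta(Z+\xi(Z))+\xi(Z+\tau)-\xi(Z+\tau+\nu(Z)).$$
On the ball $\|\omega\|\le2\varepsilon q^{-2}$, its values have norm at most $(\varepsilon+C\varepsilon^2)q^{-2}$. Its Lipschitz constant is at most $C\varepsilon$, because $|\eta'|\le\varepsilon/q$ on $\mathbb H_{-9/q}$. For small $\varepsilon$ it therefore has a fixed point.

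We always have $\omega=\xi(Z+\tau)-\xi(Z)+\nu$. So the fixed point satisfies
$$\nu+\xi(Z+\tau+\nu)=\xi+\eta(Z+\xi),$$
and $X=X_1\circ(\mathrm{id}+\xi)$ is the required chart.

Both steps preserve holomorphic dependence on $\tau$. Only the fixed vertical translation changes $\ell$. ∎

### Comparing stable disks

A stable disk is determined, up to closeness, by its conformal radius.

Put $n=\lfloor q/16\rfloor$. Let $\Lambda_\tau(w)=w+\cdots$ be the formal solution of $P(\Lambda_\tau(w))=\Lambda_\tau(\mathbf e(\tau)w)$. Since $\mathbf e(m\tau)\ne1$ for $1\le m\le2n$, its jet of order $2n+1$ is uniquely defined and holomorphic on $|t|<2$. Therefore
$$\psi_\tau(w)=\int_0^w\exp\big(V_n\log\Lambda_\tau'\big)$$
is well defined, entire in $w$, and holomorphic in $\tau$. Here $V_n$ acts on Taylor coefficients.

**Lemma 3.2.** *If $D$ is stable, then $\psi_\tau$ maps $\{|w|<e^{\ell(D)-C/q}\}$ univalently onto a disk close to $D$.*

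*Proof.* Take the chart $X=\chi\circ\mathbf e$ of Lemma 3.1 with $N=2n<q$, and put $R=\chi'(0)$. Then $\chi(\zeta)$ and $\Lambda_\tau(R\zeta)$ have the same jet of order $2n+1$. Consequently $X_*(Z)=\psi_\tau(R\,\mathbf e(Z))$ satisfies
$$X_*'=X'\,e^{-f\circ\mathbf e},\qquad f=(1-V_n)\log(\chi'/R).$$

Koebe's bound $|\chi''/\chi'|\le6/(1-|\zeta|^2)$ gives $|\zeta f'(\zeta)|\le Cq$ on $|\zeta|=e^{-2\pi/q}$. This function vanishes at $0$ to order at least $n+1\ge q/16$. By the Schwarz lemma and integration,
$$|f(\mathbf e(Z))|\le Ce^{-cqy}\qquad\text{for } y=\operatorname{Im}Z\ge1/q.$$
Integrating $X_*'-X'$ from $i\infty$ and using (3.1), we obtain
$$|X_*(Z)-X(Z)|\le Cq^{-1}e^{-cqy}|X'(Z)|.$$

Apply Koebe's theorem to $X$ on the ball of radius $1/(2q)$ about $Z$. For $y\ge C/q$ it gives $X_*(Z)=X(Z+\xi(Z))$ with a unique $|\xi(Z)|<1/(2q)$. By uniqueness, $\xi$ is holomorphic and periodic. So this is a change of chart. ∎

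**Definition.** A stable disk $D$ is *tight* if, for some $j\le2q$, the branch $P^{-j}$ is defined on $D$ and has radius of convergence $O(\delta_D(z))$ at some point $z$ with $G_D(z)\asymp1/q$.

**Lemma 3.3.** *If $D$ is tight and $D'$ is stable, then $\ell(D')\le\ell(D)+C/q$.*

*Proof.* Suppose that $\ell(D')=\ell(D)+2\pi s$ with $s>0$. By Lemma 3.2, $D$ is close to $D'[s]$. The branch $P^{-j}$ exists on $D''=D'[C/q]$.

Choose a large bounded $H$. On $\overline{\mathbb H}_{H/q}$, charts $X$ of $D$ and $\tilde X$ of $D'$ are related by
$$X(Z)=\tilde X(Z+is+\xi(Z)),\qquad|\xi'|\le1/2,$$
and $G_{D''}(X(Z))\ge s$. The branches $P^{-j}$ defined on $D$ and on $D''$ agree on $D[H/q]$.

Write $z=X(Z_0)$, and let $Z_1$ be the point above $Z_0$ at height $H/q$. By Koebe's theorem, the ball of radius $C|X'(Z_1)|/q$ about $X(Z_1)$ contains both $X([Z_0,Z_1])$ and the closed disk of convergence at $z$. So the radius of convergence of $P^{-j}$ at $X(Z_1)$ is at most $C|X'(Z_1)|/q$.

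By (3.1), that radius is at least $\delta_{D''}(X(Z_1))\ge s|X'(Z_1)|/3$. Hence $s\le C/q$. ∎

## 4. Existence of tight disks

Let
$$\mathcal B_{p/q}=\{p/q+t/q^2:\ |t|<2,\ \operatorname{Im}t>-10^{-6}\}.$$

**Proposition 4.1.** *For each $\tau\in\mathcal B_{p/q}$ there is a stable disk $E=E_\tau$ on which $P^{-2q}$ is defined. There is an absolute $H_0$ such that the following hold for every $H\ge H_0$.*

*(a) $\ell(E_\tau)$ is continuous in $\tau$, and is bounded if $q=1$.*

*(b) There is a holomorphic function $z(\tau)$ on $\mathcal B_{p/q}$ with $H/q\le G_{E_\tau}(z(\tau))\le C(H)/q$.*

*(c) If $H_0/q\le G_E(z)\le H/q$, the radius of convergence of $P^{-2q}$ at $z$ is at most $C(H)\delta_E(z)$. In particular, $E$ is tight.*

*(d) Some $z$ with $G_E(z)\ge H/q$ satisfies $|P^{-q}(z)-z|\ge c(H)\delta_E(z)$.*

*Proof. Step 1: the motion.* Put $z_j(\tau)=P_\tau^{j-1}(v_\tau)$. A coincidence among $0,z_1,\dots,z_{4q}$ would make these points a forward invariant set with at most $4q$ elements. By Theorem C, they are therefore distinct on the half-plane $\operatorname{Im}t>-1/640000$.

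Take the base point $\tau_*=p/q+i/q^2$, and write $P_*=P_{\tau_*}$ and $z_j^*=z_j(\tau_*)$. Extend the motion of these points to a holomorphic motion $h$ of $\mathbb C$. We omit $\tau$ from its notation.

By (P1), a motion that follows the singular value can be lifted. We obtain holomorphic motions $h_0=h,h_1,\dots,h_{2q}$ of $\mathbb C$ with
$$P\circ h_j=h_{j-1}\circ P_*,\qquad h_j(0)=0,\qquad h_j(z_i^*)=z_i\quad(i\le4q-j).$$
For $\tau\in\mathcal B_{p/q}$, all these maps are $K$-qc with $K$ absolute.

By (P3) there is a chart $\Psi$ with $P_*\Psi(Z)=\Psi(Z+\tau_*)$ and $z_j^*=\Psi(j\tau_*)$. Define
$$E^s=h\Psi(\mathbb H_s)\cup\{0\},\qquad G^s=G_{E^s},\qquad y(h\Psi(Z))=\operatorname{Im}Z.$$
For $j\le2q$, the branch $P^{-j}$ exists on $E^{j/q^2}$ and is given by
$$P^{-j}(h\Psi(Z))=h_j\Psi(Z-j\tau_*).\tag{4.1}$$
Indeed, this formula defines a continuous right inverse of $P^j$ fixing $0$.

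*Step 2: $h$ is almost a conjugacy.* We claim that there are an absolute $L>1$ and $s_0\in[4/q,C/q]$ such that, for $\operatorname{Im}Z\ge s_0$ and $0\le j\le q$,
$$P^j(h\Psi(Z))=h\Psi(Z')\quad\text{with}\quad d_{\mathbb H}(Z',Z+jp/q)\le\log L.\tag{4.2}$$

Let $\Omega=\mathbb C\setminus\{0,z_1^*,\dots,z_{3q}^*\}$. Let $\rho|dZ|$ be the pullback of its hyperbolic metric by $\Psi:\mathbb H_{3/q}\to\Omega$.

Given $Z$ of height $4/q$, choose $q<j\le2q$ with $jp/q$ within $1/q$ of $\operatorname{Re}Z$ modulo $1$. By Koebe's theorem, the mutual distances of $\Psi(Z)$, $z_j^*$ and $z_{j+q}^*$ are all comparable to $|\Psi'(Z)|/q$. Comparing $\Omega$ with $\mathbb C\setminus\{z_j^*,z_{j+q}^*\}$ gives $\rho(Z)\ge cq$. It follows that, for a large absolute $C_1$,
$$\rho(Z)\ge\rho_0(Z):=\frac1{\operatorname{Im}Z+C_1/q}\quad\text{on }\mathbb H_{4/q}.\tag{4.3}$$
Indeed, $\log(\rho_0/\rho)$ is periodic, is nonpositive on the boundary line, and tends to $0$ at the cusp. Its Laplacian is $\rho_0^2-\rho^2$, so it has no positive maximum.

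For $j\le q$ we have $P^j\circ h=h\circ P_*^j\circ k_j$, where $k_j=h_j^{-1}\circ h$. The map $k_j$ is a $K^2$-qc self-map of $\Omega$. Moving $\tau$ to $\tau_*$ gives an isotopy from it to the identity. So $\Psi(Z)$ is joined to $k_j\Psi(Z)$ by a path of bounded hyperbolic length in $\Omega$.

By (4.3), the quantity $\operatorname{Im}Z+C_1/q$ changes by a bounded factor along the lift of this path, as long as the lift stays in $\mathbb H_{4/q}$. If $qs_0$ is large, it never leaves. This proves (4.2).

*Step 3: stability.* Let $s\ge s_0$ and $j\le q$. By (4.2), $P^j(E^{Ls})\subset E^s$. The Schwarz lemma gives $G^{Ls}\le G^s\circ P^j$.

Suppose that $y(z)=y(z')\ge2Ls$. By (4.2) and quasiconformality, some $P^jz$ with $j<q$ is at bounded hyperbolic distance from $z'$ in $E^s\setminus\{0\}$. Harnack's inequality gives
$$G^{Ls}(z)\le C\,G^s(z').\tag{4.4}$$

For $u>s$, the annulus $E^s\setminus\overline{E^u}$ has modulus between $(u-s)/K$ and $K(u-s)$. Comparing it with the annuli $\{0<G^s<a\}$, which have modulus $a$, gives
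$$\min_{y=u}G^s\le K(u-s),\qquad\max_{y=u}G^s\ge(u-s)/K.$$

Set $E=E^{Ls_0}$ and $s_1=2L^2s_0$. Combine these inequalities with (4.4) for $s=s_0$ and for $s=Ls_0$. We find
$$G_E(z)\asymp y(z)\quad\text{whenever }y(z)\ge s_1.\tag{4.5}$$

For $j\le q$, the function $G_E\circ P^j-G_E$ is harmonic on $E^{Ls_1}$, since its singularity at $0$ is removable. By (4.2) and (4.5) it is $O(1/q)$ on the boundary, and hence inside. By (4.5) and the maximum principle, $\{G_E\ge H_0/q\}\subset E^{Ls_1}$ for an absolute $H_0$. So $E$ is stable.

*Step 4: the four properties.*

(a) Continuity follows from that of $h$ in $\tau$. If $q=1$, Koebe's theorem and quasisymmetry give $\delta_E(0)\asymp|z_1|\asymp1$.

(b) By (4.5), we can take $z(\tau)=h\Psi(iCH/q)$.

(c) Write $z=h\Psi(Z)$, so that $Ls_1\le\operatorname{Im}Z\le CH/q$. Choose $q<j\le2q$ as in Step 2. Let $\Sigma$ be the segment from $Z$ to the nearest point of $j\tau_*+\mathbb Z$. By Koebe's theorem and quasisymmetry,
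$$\operatorname{diam}h\Psi(\Sigma)\le C(H)\delta_E(z).$$
Suppose that the Taylor series of $P^{-2q}$ at $z$ converged on a ball containing this curve. Then $P^{-j}=P^{2q-j}\circ P^{-2q}$ would continue along the curve to a holomorphic right inverse $g$ of $P^j$ near $z_j$. By (4.1),
$$P(g(z_j))=h_{j-1}\Psi(\tau_*)=v_\tau.$$
This contradicts (P1), because $(P^j\circ g)'=1$.

(d) Take $u=CH/q$ so large that $G_E\ge H/q$ on the arc $J=h\Psi(i[u,2u])$. Put $\Delta=|z_{3q}-z_{2q}|$, and consider $f=P^{-q}-\mathrm{id}$ on
$$U=h\Psi\big(\{|\operatorname{Re}Z|<1/(2q),\ 2/q<\operatorname{Im}Z<3u\}\big).$$
Both $h$ and $h_q$ send $z_{2q}^*,z_{3q}^*$ to $z_{2q},z_{3q}$. So (4.1), Koebe's theorem and quasisymmetry give $|f|\le C(H)\Delta$ on $U$, and $\delta_E\le C(H)\Delta$ on $J$.

At the point $z_{3q}=h\Psi(3i/q)\in U$ we have $|f|=\Delta$. Since $h$ is $K$-qc, the harmonic measure of $J$ in $U\setminus J$ from this point is at least $c(H)$. The two-constants theorem gives $\max_J|f|\ge c(H)\Delta$. ∎

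**Corollary 4.2.** *There is a harmonic function $\varrho_{p/q}$ on $\mathcal B_{p/q}$ with*
$$\varrho_{p/q}(\tau)=\ell(E_\tau)+O(1/q).$$
*Moreover, there is a holomorphic family of charts of disks close to $E_\tau$ for which $\ell=\varrho_{p/q}(\tau)$.*

*Proof.* Take $z(\tau)$ from (b), with $H$ a large absolute constant. By Lemma 3.2, the equation $\psi_\tau(w)=z(\tau)$ has a unique solution $w(\tau)$ with $|w|<e^{\ell(E_\tau)-C/q}$. It satisfies $\log|w(\tau)|=\ell(E_\tau)+O(1/q)$.

By uniqueness, (a) and the implicit function theorem, $w(\tau)$ is holomorphic. Take $\varrho_{p/q}=\log|w|$, and the charts $Z\mapsto\psi_\tau(w(\tau)\mathbf e(Z))$. ∎

## 5. Passing from one fraction to the next

### The parabolic point is uniformly nondegenerate

We first fix an absolute integer $M$. Take $\tau=p/q$. In a chart of $E_\tau$, put
$$\mu(H)=q\max_{\operatorname{Im}Z=H/q}|\xi_q(Z)|.$$
By (3.3), $\mu(H_1)\le1$ for some absolute $H_1$. Proposition 4.1(d), together with (3.1) and Koebe's theorem, gives a point of height at least $(H_1+1)/q$ where $|\xi_q|\ge c/q$. So $\mu(H_1+1)\ge c_1$ for an absolute $c_1>0$. Since $\log\mu$ is convex,
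$$\mu(H)\ge c_1^{\,H-H_1}\qquad(H\ge H_1+1).\tag{5.1}$$
Fix $M\ge3$ with $e^{-2\pi M}<c_1$.

For $|t|<\min(10^{-6},1/(4M))$, apply Lemma 3.1 with $N=Mq$ to the charts of Corollary 4.2. Call the result the *normal chart*. Its disk is close to $E_\tau$, and its $\ell$ is $\varrho_{p/q}(\tau)$ plus a constant of size $O(1/q)$.

Put $S=2\pi iqZ$ and $W=e^S$. In the normal chart, $P$ becomes
$$S\longmapsto S+2\pi ip+\frac1q\Big(2\pi it+A_t(W)+O(|W|^M)\Big),\tag{5.2}$$
with $S$ taken modulo $2\pi iq$. Here $A_t(W)=2\pi iq^2\,\mathrm{Av}\,\nu$ is holomorphic in $t$ and in $W\in\mathbb D$. It is bounded by $2\pi$ and vanishes at $W=0$. The bound on the remainder is the Schwarz lemma applied to $\nu-\mathrm{Av}\,\nu$.

**Lemma 5.1.** $|A_0'(0)|\ge c$.

*Proof.* Otherwise there is a sequence of pairs $(d,p/q)$ along which $A_t(W)$ converges locally uniformly to some $\hat A_t(W)$ with $\hat A_0'(0)=0$. Let $m\in[2,\infty]$ be the order of vanishing of $\hat A_0$ at $0$.

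Suppose that $m\ge M$. Sum $q$ steps of (5.2) at $t=0$, and change to the chart of $E_\tau$. For each large $H$ we get $\limsup\mu(H)\le Ce^{-2\pi MH}$ along the sequence. This contradicts (5.1).

Thus $\hat A_0(W)=aW^m+\cdots$ with $a\ne0$ and $2\le m<M$. Take $2\pi it=\varepsilon>0$ small, and let $S_0$ solve $ae^{mS_0}=-\varepsilon$. Near $S_0$ we have $|W|\asymp\varepsilon^{1/m}$; in this paragraph constants may depend on $\hat A$. Far enough along the sequence, (5.2) shows that on $|S-S_0|<1$ the map $P^q$ is
$$S\longmapsto S+\varepsilon\big(1-e^{m(S-S_0)}\big)+O(\varepsilon^{1+1/m}).$$
By Rouché's theorem and Cauchy's estimate, it has a fixed point $S_0+O(\varepsilon^{1/m})$ with multiplier $1-m\varepsilon+O(\varepsilon^{1+1/m})$. This fixed point is attracting.

There are $mq\ge2q$ choices of $S_0$ modulo $2\pi iq$. One cycle of $P$ contains at most $q$ fixed points of $P^q$. So $P$ has two attracting cycles, contradicting (P2). ∎

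### The transition formula

**Proposition 5.2.** *For each $p/q$ there are bounded real numbers $a_{p/q},b_{p/q}$ with the following property. Let $p'/q'=p/q\pm1/(qq')$ with $q'\ge q$, and put $\theta=q/q'$. Then on $\mathcal B_{p/q}\cap\mathcal B_{p'/q'}$,*
$$\varrho_{p'/q'}-\varrho_{p/q}=\frac1q\big(\log\theta+a_{p/q}\pm b_{p/q}\,\theta\log\theta\big)+O(1/q').$$

*Proof.* Let $E$ and $E'$ be the disks of Proposition 4.1 at levels $q$ and $q'$. We will choose a large absolute $H$, and then a small absolute $\theta_0$.

If $\theta\ge\theta_0$, both disks are stable at both levels. Applying Lemma 3.3 at each level gives $\ell(E)-\ell(E')=O(1/q')$. This proves the formula for any bounded $a_{p/q},b_{p/q}$.

Now let $\theta<\theta_0$. The parameter $t$ at level $q$ satisfies $|t\mp\theta|<2\theta^2$. We construct a disk that is tight at level $q'$ and whose conformal radius is explicit. The coordinate used is the exponential of the usual approximate Fatou coordinate from parabolic implosion.

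Put $T=2\pi it$ and $Q(W)=T+A_t(W)$. By Lemma 5.1, there is an absolute $r_0$ such that, for all small $t$, the function $Q$ has exactly one zero $\varsigma$ in $|W|\le r_0$. On this set $|Q(W)|\asymp|W-\varsigma|$. Define
$$T_1=q\log\big(1+\varsigma Q'(\varsigma)/q\big)=-T(1+O(t)),\qquad\kappa=-T/T_1-1.$$
These quantities are holomorphic in $t$ on a fixed neighbourhood of $0$. Cauchy's estimates give
$$\varsigma=\varsigma_1t\,(1+O(t)),\qquad\kappa=\kappa_1t+O(t^2),\qquad|\varsigma_1|\asymp1,\quad\kappa_1=O(1).\tag{5.3}$$

*Step 1: the disk.* Introduce the variables
$$\omega=\frac W{W-\varsigma},\qquad w=\omega\Big(\frac{1-\omega}\theta\Big)^{\kappa},$$
using the principal branch. Let $U=\{|w|<e^{-H\theta}\}$. For $w\in U$ we have $|1-w|\ge H\theta/2$. If $|\omega-w|\le|1-w|/2$ and $H$ is large, then
$$\Big|w\Big(\frac{1-\omega}\theta\Big)^{-\kappa}-w\Big|\le C\theta\log\frac{|1-w|}\theta\le\frac{|1-w|}4 .$$
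By Rouché's theorem, exactly one $\omega$ in this ball corresponds to $w$. It satisfies $|\omega-w|\le|1-w|/4$.

Thus $W=-\varsigma\omega/(1-\omega)$ is a univalent function of $w\in U$. It has $W(0)=0$ and $W'(0)=-\varsigma\theta^\kappa$, and
$$|W|\le2|W-\varsigma|,\qquad |W-\varsigma|\asymp\frac\theta{|1-w|}\le\frac 2H.\tag{5.4}$$

Write the normal chart as $X=\chi\circ\mathbf e$, and set
$$D=\{\chi(\zeta):\zeta^q\in W(U)\}.$$
This is a disk, with Riemann map $u\mapsto\chi\big(W(e^{-H\theta}u^q)^{1/q}\big)$. Therefore
$$G_D=\frac{-\log|w|-H\theta}{2\pi q},\qquad \ell(D)=\log|\chi'(0)|+\frac{\log|\varsigma|+\operatorname{Re}\kappa\,\log\theta-H\theta}q.\tag{5.5}$$

*Step 2: one iterate.* Take a point of $D\setminus\{0\}$ with coordinates $W,\omega,w$. By (5.2), its image has
$$W_+=W\exp\big((Q(W)+O(|W|^3))/q\big).$$
Define $\omega_+$ and $w_+$ from $W_+$ by the formulas above. By (5.4),
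$$\frac{1-\omega}{1-\omega_+}=\frac{W_+-\varsigma}{W-\varsigma}=1+O(1/H),$$
and so
$$\log\frac{w_+}w=\log\frac{W_+}W-(1+\kappa)\log\frac{W_+-\varsigma}{W-\varsigma}.$$

If we omit the term $O(|W|^3)$ from $W_+$, the right side equals $(T+J(W))/q$, where
$$J(W)=-T-\kappa Q(W)-(1+\kappa)\,q\log\Big(1+\varsigma\,\frac{1-e^{-Q(W)/q}}{W-\varsigma}\Big).$$
The function $J$ is holomorphic and $O(\theta)$ on $|W|\le r_0$. It vanishes at $0$. It also vanishes at $\varsigma$, by the choice of $\kappa$. Hence $J=O(\theta|W||W-\varsigma|)$.

To restore the omitted term, note that
$$\frac{d\log w}{d\log W}=-\frac{\varsigma+\kappa W}{W-\varsigma}=O\Big(\frac\theta{|W-\varsigma|}\Big).$$
So that term contributes $O(\theta|W-\varsigma|^2/q)$. By (5.4) we conclude that
$$\log\frac{w_+}w=\frac1q\Big(2\pi it+O\Big(\frac{\theta^3}{|1-w|^2}\Big)\Big).\tag{5.6}$$

Both $w_+-w$ and $\omega_+-\omega$ are $O(|1-w|/H)$. Hence $|\omega_+-w_+|<|1-w_+|/2$. So whenever $w_+\in U$, the image point lies in $D$ and has coordinate $w_+$.

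*Step 3: $D$ is stable at level $q'$.* Follow an orbit $w_j$ for at most $q'=q/\theta$ steps, while it remains in $U$. The error inside the bracket in (5.6) is $O(\theta/H^2)$. So $\arg w_j$ moves monotonically, by steps comparable to $\theta/q$, through a bounded total angle. Each arc of length $\theta$ therefore contains $O(q)$ of these arguments.

On $U$ we have $|1-w|\ge c(\theta+|\arg w|)$, with the principal argument. Hence
$$\sum_j\frac{\theta^3}{q|1-w_j|^2}\le C\sum_{k\ge1}\frac{\theta^3}{(k\theta)^2}=O(\theta).$$
Also $(q'/q)\,|\operatorname{Im}t|\le2\theta$. So $\log|w_j/w_0|=O(\theta)$.

By (5.5), $G_D$ changes by $O(1/q')$ along the orbit. In particular, an orbit starting in $D[C/q']$ stays in $D$ for $q'$ steps. This proves stability.

*Step 4: $D$ is tight at level $q'$.* By (5.4), the points of $D$ have height at least $(\log H-C)/(2\pi q)$ in the normal chart. So $D\subset E$ for large $H$, and $P^{-2q}$ is defined on $D$.

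Take a point $z=X(Z)\in D$ with $w=e^{-2H\theta}$. At this point
$$G_D(z)=\frac{H}{2\pi q'},\qquad|W|\asymp\frac1H,\qquad\Big|\frac{d\log W}{d\log w}\Big|\asymp\frac1{H\theta}.$$
By (3.1), $\delta_D(z)\ge c|X'(Z)|/q$.

On the other hand, $G_E(z)=(\log H+O(1))/(2\pi q)$. For large $H$, a change of chart gives $\delta_E(z)\le C(H)|X'(Z)|/q$. By Proposition 4.1(c), the radius of convergence of $P^{-2q}$ at $z$ is $O(\delta_D(z))$. So $D$ is tight.

Both $D$ and $E'$ are tight at level $q'$. Lemma 3.3 gives $\varrho_{p'/q'}(\tau)=\ell(D)+O(1/q')$. Substituting (5.3) into (5.5) proves the formula, with
$$a_{p/q}=\log|\varsigma_1|+q\big(\log|\chi'(0)|-\varrho_{p/q}\big),\qquad b_{p/q}=\operatorname{Re}\kappa_1.$$
Both numbers are bounded and independent of $\tau$ and $p'/q'$. ∎

## 6. Proof of Theorems A and B

Let $x$ be irrational, with convergents $p_k/q_k$, where $q_0=1$ and $(p_{-1},q_{-1})=(1,0)$. Recall that
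$$x=\frac{p_k+p_{k-1}\alpha_k}{q_k+q_{k-1}\alpha_k},\qquad\beta_{k-1}=|q_{k-1}x-p_{k-1}|=\frac1{q_k+q_{k-1}\alpha_k}.$$
Let $I_k$ be the interval obtained by letting $\alpha_k$ range over $[0,1]$. One of its endpoints is $p_k/q_k$, and on it $|dx/d\alpha_k|\asymp q_k^{-2}$. Since $q_{k+2}\ge2q_k$,
$$\sum_{j\le k}q_j=O(q_k),\qquad\sum_{j\ge k}1/q_j=O(1/q_k).$$
Write $\varrho_k=\varrho_{p_k/q_k}$.

**Lemma 6.1.** *We have $\varrho_k(x)\to\log r_d(x)\in[-\infty,\infty)$.*

*Proof.* A Siegel disk is stable at every level. So Lemma 3.3 gives $\log r_d(x)\le\varrho_k(x)+C/q_k$.

Conversely, suppose that $\limsup\varrho_k(x)>\log R$. By Lemma 3.2, infinitely many of the maps $\psi_x$ associated with the fractions $p_k/q_k$ are univalent on $|w|<R$. They agree with $\Lambda_x$ to orders tending to infinity. By compactness of normalized univalent maps, $\Lambda_x$ converges and is univalent on $|w|<R$. Hence $r_d(x)\ge R$. ∎

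Put
$$B_k=\sum_{j<k}\beta_{j-1}\log(1/\alpha_j),\qquad Y_k=\varrho_k+B_k.$$
These are smooth functions on $I_k$.

**Lemma 6.2.** *On $I_k$ we have $|Y_k'|\le Cq_k$.*

*Proof.* The ball of radius $10^{-6}q_{j+1}^{-2}$ about $x$ lies in $\mathcal B_{p_j/q_j}\cap\mathcal B_{p_{j+1}/q_{j+1}}$. By Proposition 5.2, the harmonic function $\varrho_{j+1}-\varrho_j$ is constant there up to $O(1/q_{j+1})$. Its gradient at $x$ is therefore $O(q_{j+1})$.

By Proposition 4.1(a), $\varrho_0$ is bounded, so its gradient at $x$ is bounded. Summing gives $|\nabla\varrho_k(x)|\le Cq_k$. The same argument applies at every irrational point of $I_k$, so the bound holds on all of $I_k$.

For $j<k$, the function $\beta_j$ is affine on $I_k$, with slope $\pm q_j$ and size comparable to $1/q_{j+1}$. So the derivative of $\beta_{j-1}\log(\beta_{j-1}/\beta_j)$ is $O(q_{j+1})$. Summing gives $|B_k'|\le Cq_k$. ∎

### The expansion at a rational

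Let $\theta=q_k/q_{k+1}$. The numbers $1/\theta$ and $1/\alpha_k$ are at least $1$ and differ by at most $1$. Hence
$$\log\theta=\log\alpha_k+O(\alpha_k),\qquad \theta\log\theta=\alpha_k\log\alpha_k+O(\alpha_k),\qquad \frac1{q_{k+1}}\asymp\frac{\alpha_k}{q_k}.$$
Moreover,
$$\beta_{k-1}\log\frac1{\alpha_k}=\frac1{q_k}\Big(-\log\alpha_k+\frac{q_{k-1}}{q_k}\alpha_k\log\alpha_k+O(\alpha_k)\Big).$$
Add this to Proposition 5.2. The terms $\log\alpha_k$ cancel, and we get
$$Y_{k+1}(x)-Y_k(x)=\frac{a_{p_k/q_k}+b\,\alpha_k\log\alpha_k+O(\alpha_k)}{q_k},\qquad b=(-1)^kb_{p_k/q_k}+\frac{q_{k-1}}{q_k}.\tag{6.1}$$
The number $b$ is bounded. It is determined by $d$, $p_k/q_k$ and the side on which $x$ lies.

The right side of (6.1) is $O(1/q_k)$. So $Y_k(x)$ converges, for every irrational $x$, to a bounded limit $Y(x)$. By Lemma 6.1, $Y=\Upsilon_d$ on Brjuno numbers.

For a rational number $p/q=p_k/q_k$, define
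$$Y(p/q)=\varrho_{p/q}(p/q)+B_k(p/q)+a_{p/q}/q.$$
The two continued fraction expansions of $p/q$ give the same value. Indeed, the longer one only adds to $B_k$ a term with $\alpha_j=1$, and this term vanishes.

Lemma 6.2 gives $Y_k(x)-Y_k(p_k/q_k)=O(\alpha_k/q_k)$. Also $Y(x)-Y_{k+1}(x)=O(1/q_{k+1})$. Together with (6.1), these estimates yield
$$Y(x)=Y(p_k/q_k)+\frac{b\,\alpha_k\log\alpha_k+O(\alpha_k)}{q_k}.\tag{6.2}$$
In particular, for every convergent,
$$|Y(x)-Y(p_k/q_k)|\le C\,\alpha_k^{1/2}/q_k\le C\,|x-p_k/q_k|^{1/2}.\tag{6.3}$$

### The Hölder estimate

Let $x\ne x'$ be irrational. Since $Y$ is bounded, we may assume that $|x-x'|<1/2$. Write $x_0=x$ and $x_{k+1}=1/\alpha_k$ for the complete quotients, and use primes for $x'$. Let $n$ be the first index with $\lfloor x_n\rfloor\ne\lfloor x_n'\rfloor$.

*Case 1: $|x_n-x_n'|<1/2$.* An integer $m$ lies between $x_n$ and $x_n'$. Replacing $x_n$ by $m$ in the continued fraction gives a rational number between $x$ and $x'$. It is a convergent of both, because a complete quotient in $(m-\frac12,m)$ has an expansion beginning $m-1,1$. Applying (6.3) twice gives
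$$|Y(x)-Y(x')|\le C|x-x'|^{1/2}.$$

*Case 2: $|x_n-x_n'|\ge1/2$.* Then $n=k+1$ for some $k\ge0$, and $x,x'$ lie in the same interval $I_k$. The assumption gives
$$|\alpha_k-\alpha_k'|\ge\tfrac13\max(\alpha_k,\alpha_k')^2.$$
The function $\alpha\log\alpha$ is $1/2$-Hölder on $[0,1]$. Subtracting the two instances of (6.2), which have the same $b$, we obtain
$$|Y(x)-Y(x')|\le\frac C{q_k}|\alpha_k-\alpha_k'|^{1/2}\le C|x-x'|^{1/2}.$$

This proves Theorem A. By (6.3), the values assigned to $Y$ at the rationals are those of the continuous extension of $\Upsilon_d$. So (6.2) is Theorem B. ∎
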